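# Instantons and Quiver Gauge Theories with Arbitrary Superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the multi-instanton action of an $\mathcal N=1$ quiver gauge theory with an arbitrary polynomial single-trace superpotential, and prove that supersymmetry and Lorentz invariance fix its holomorphic couplings uniquely. For toric quivers this proves the rules that Argurio, Ferretti and Petersson inferred from examples. We show that the moduli space measure is exactly covariant under higgsing and under integrating out massive fields, at every instanton number. We then evaluate the integral on every compact component of the BPS locus, for arbitrary instanton charge, as the determinant of a finite complex. Applications include non-rigid instantons on $U(1)$ nodes and a direct $N$-instanton computation in the $\mathcal N=1^*$ theory for all $N$.

## 1. Introduction

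Euclidean D-branes at a Calabi–Yau singularity generate non-perturbative superpotentials in the gauge theory of the space-filling branes. Some are ordinary gauge instantons, described by the ADHM construction [1]. Others are stringy, like those on a node of rank one [2]. In both cases a computation starts from the action that couples the instanton moduli to the chiral superfields. At an orbifold this action follows from open string amplitudes [3].

Argurio, Ferretti and Petersson [4] proposed rules for it at any toric singularity. They obtained them by higgsing orbifolds to the suspended pinch point, the conifold and three del Pezzo cones. Their procedure discards couplings of order $1/|m|^2$, with $m$ the higgsing scale, and they point out that they cannot justify this step rigorously. They also leave open the evaluation of gauge instantons with at least as many flavors as colors, where the new couplings matter.

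Several later results are close to ours. Kachru and Simić [5] treated a single rigid stringy instanton on a general Calabi–Yau, and conjectured a formula for non-rigid ones. The rigid $U(1)$ instanton of a general toric quiver is computed in [6]. Multi-instanton effects were studied in examples in [7], and a relation to planar matrix models was proposed and tested at one instanton in [8]. The general form of a matrix model with one supercharge, which we use throughout, is given in [9]. Its interactions are related to $A_\infty$ products in [10].

To our knowledge these works give no closed action for general superpotential and instanton number, no uniqueness theorem, and no proof of the higgsing procedure. In this paper we supply all three, and evaluate the resulting integrals whenever the BPS moduli space is compact. Nothing depends on the quiver being toric, or even on its coming from a geometry.

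Our input is the spectrum of moduli and their supersymmetry transformations, which extend those of the orbifold theories. We do not derive these from the worldsheet. We do not treat orientifolds, and we do not evaluate the total integral over non-compact components.

Section 2 states the results and section 3 fixes the notation. Section 4 proves existence and uniqueness of the action. Section 5 puts the integral in holomorphic form, section 6 treats higgsing, and section 7 computes the superpotential. Section 8 contains applications.

## 2. General strategy

We write the action as $S=QV+H$, where $Q$ is a nilpotent supercharge and $H$ is holomorphic. All dependence on $\Phi^\dagger$ lies in $QV$ and drops out of the integral. The problem is then to find $H$ and follow it through changes of variables. The outcome is as follows.

- **The action.** In each term of the superpotential $W$, replace two fields by $\bar\mu$ and $\mu$ in all possible ways. Keep the fields $\Phi$ on the arc from $\bar\mu$ to $\mu$, and put the neutral moduli $s$ on the other arc. Do the same with the neutral fermions $M_1,M_2$, using $s$ on both arcs. Adding the fermionic ADHM constraints gives $H$, eq. (3.6). The action is supersymmetric precisely when $\Phi$ is F-flat.

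- **Uniqueness.** No other holomorphic single-trace coupling, bilinear in the fermions and valid for all instanton numbers, is compatible with supersymmetry and Lorentz invariance.

- **Higgsing.** Giving a VEV to a bifundamental, or integrating out a massive pair, turns the measure of the parent quiver into that of the daughter. This holds for all instanton numbers. The only other effect is the usual matching of scales.

- **The superpotential.** In any vacuum, the compact components of the BPS locus correspond to the unbroken $U(1)$ factors. Each is a bound state of $k_a$ instantons at node $a$, where $k$ is the dimension vector of the corresponding irreducible block of $\Phi$. It contributes $\pm\tau\prod_a q_a^{k_a}$, where $q_a$ is the instanton weight of node $a$ and $\tau$ is the determinant (7.2).

A reader interested only in using these results needs section 3 and formulas (7.2) and (7.3).

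## 3. Notation and conventions

The gauge theory has a finite quiver, ranks $N_a$, and a polynomial single-trace superpotential $W$. An arrow $e$ from $a$ to $b$ carries an $N_a\times N_b$ matrix $\Phi_e$, viewed as an endomorphism of $\mathsf N=\bigoplus_a\mathbb C^{N_a}$. Define $\partial_eW$ by $\delta W=\sum_e\operatorname{tr}\delta\Phi_e\,\partial_eW$. Gauge invariance gives the identity $\sum_e[\Phi_e,\partial_eW]=0$. The F- and D-flatness conditions are
$$\partial_eW(\Phi)=0,\qquad \sum_e[\Phi_e,\Phi_e^\dagger]=\xi, \tag{3.1}$$
where $\xi$ is a real constant $\xi_a$ on each node. At every node carrying instantons we assume anomaly cancellation: the incoming and outgoing flavors are equal in number.

Let $\mathsf K=\bigoplus_a\mathbb C^{k_a}$. The bosonic moduli are the block-diagonal ADHM matrices $B_1,B_2:\mathsf K\to\mathsf K$, $I:\mathsf N\to\mathsf K$, $J:\mathsf K\to\mathsf N$, and one matrix $s_e:\mathsf K\to\mathsf K$ per arrow. They are annihilated by $Q$. Their adjoints have $Q$-closed partners
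$$\psi_\alpha=QB_\alpha^\dagger,\qquad \psi_I=QI^\dagger,\qquad \psi_J=QJ^\dagger,\qquad \psi_e=Qs_e^\dagger .$$

A second set of fermions, collectively called $\eta$, transforms as $Q\eta=E_\eta$:
$$
\begin{aligned}
Qc&=\mathcal A\equiv[B_1,B_2]+IJ, & Q\lambda_e&=\partial_eW(s), & QM_{\alpha e}&=[s_e,B_\alpha],\\
Q\mu_e&=\Phi_eJ-Js_e, & Q\bar\mu_e&=s_eI-I\Phi_e .
\end{aligned}\tag{3.2}
$$
Each has the index structure of its variation. Finally there is a block-diagonal pair with $Q\chi=D$ and $QD=0$. The background $\Phi$ is inert, and $Q^2=0$.

This is the spectrum of [4]. Their $\omega$ is $(J,I^\dagger)$, their $\mu_{aa}$ and $\bar\mu_{aa}$ are $\psi_I$ and $-\psi_J$, and their $s$ is our $-s$.

We need a derivative of paths. Let $P,R$ be two representations of the quiver, and let $v_e$ be maps from the space of $R$ to that of $P$. For $w=e_1\cdots e_n$ set
$$w'[v]=\sum_i P_{e_1}\cdots P_{e_{i-1}}\,v_{e_i}\,R_{e_{i+1}}\cdots R_{e_n}.$$
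In what follows the representation is always $\Phi$ on $\mathsf N$ and $s$ on $\mathsf K$. For block-diagonal $f$ the sum telescopes:
$$(df)_e\equiv P_ef-fR_e\quad\Longrightarrow\quad w'[df]=w(P)f-f\,w(R). \tag{3.3}$$
For $u$ going in the direction opposite to $v$, the noncommutative Hessian of $W$ (see e.g. [11]) is
$$h(u,v)=\sum_e\operatorname{tr}u_e\,(\partial_eW)'[v]=\sum_e\operatorname{tr}(\partial_eW)'[u]\,v_e . \tag{3.4}$$
Both expressions sum over ordered pairs of distinct positions in each term of $W$.

The fermionic ADHM constraints and the real moment map are
$$
\begin{aligned}
\mathcal C_e&=[B_1,M_{2e}]-[B_2,M_{1e}]+I\mu_e+\bar\mu_eJ,\qquad
\mathcal D=(\mathcal D_A-\zeta)+(\mathcal D_s-\xi),\\
\mathcal D_A&=\sum_\alpha[B_\alpha,B_\alpha^\dagger]+II^\dagger-J^\dagger J,\qquad
\mathcal D_s=\sum_e[s_e,s_e^\dagger].
\end{aligned}\tag{3.5}
$$
The real number $\zeta$ is the usual noncommutative regulator of small instantons [12]. The action is $S=QV+H$, with
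$$
\boxed{\begin{aligned}
V&=V_0+\operatorname{tr}\chi\,(i\mathcal D+D),\qquad V_0=\sum_\eta\operatorname{tr}E_\eta^\dagger\,\eta,\\
H&=h(\bar\mu,\mu)+h(M_1,M_2)-\sum_e\operatorname{tr}\lambda_e\big(\mathcal C_e-[s_e,c]\big).
\end{aligned}}\tag{3.6}
$$

## 4. Supersymmetry determines the action

### 4.1 The first supercharge

From (3.2) and the Jacobi identity, $Q\mathcal C_e=[s_e,\mathcal A]$. Hence $\mathcal C_e-[s_e,c]$ is closed. Write $r_e=\partial_eW(s)$. Applying (3.3) to the two forms of (3.4) gives
$$
\begin{aligned}
Qh(\bar\mu,\mu)&=\sum_e\operatorname{tr}\Big[\big(r_eI-I\,\partial_eW(\Phi)\big)\mu_e-\bar\mu_e\big(\partial_eW(\Phi)J-Jr_e\big)\Big],\\
Qh(M_1,M_2)&=\sum_e\operatorname{tr}r_e\big([B_1,M_{2e}]-[B_2,M_{1e}]\big).
\end{aligned}
$$
The terms containing $r_e$ add up to $\sum_e\operatorname{tr}r_e\mathcal C_e$, which cancels against the variation of $\lambda_e$. The term $\sum_e\operatorname{tr}r_e[s_e,c]$ vanishes by gauge invariance of $W$. We are left with
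$$QS=QH=-\sum_e\operatorname{tr}\big(I\,\partial_eW(\Phi)\,\mu_e+\bar\mu_e\,\partial_eW(\Phi)\,J\big). \tag{4.1}$$
So the action is supersymmetric on every F-flat background.

### 4.2 Components and the second supercharge

Let $\Phi$ be D-flat. Define
$$\mathcal N=\sum_e\Big(\sum_\alpha\|[s_e,B_\alpha]\|^2+\|s_eI-I\Phi_e\|^2+\|\Phi_eJ-Js_e\|^2\Big),$$
and let $\mathcal N'$ be the same expression with $s_e^\dagger,\Phi_e^\dagger$ in place of $s_e,\Phi_e$. When the squares are expanded, the mixed terms cancel in the difference, and (3.1) gives
$$\mathcal N'-\mathcal N=\operatorname{tr}\mathcal D_A(\mathcal D_s-\xi). \tag{4.2}$$
After $D$ is eliminated, the bosonic potential $\sum\|E_\eta\|^2+\frac14\|\mathcal D\|^2$ therefore becomes
$$\mathcal V=\|\mathcal A\|^2+\tfrac14\|\mathcal D_A-\zeta\|^2+\sum_e\|r_e\|^2+\tfrac14\|\mathcal D_s-\xi\|^2+\tfrac12(\mathcal N+\mathcal N')+\tfrac12\zeta\,\xi\!\cdot\!k . \tag{4.3}$$

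Consider the Lorentz rotation $\sigma$ given by
$$
\begin{gathered}
(B_1,B_2,I,J)\mapsto(B_2^\dagger,-B_1^\dagger,J^\dagger,-I^\dagger),\\
(\lambda_e,\psi_e)\mapsto(\psi_e,-\lambda_e),\qquad (c,\chi)\mapsto(-i\chi,-ic),
\end{gathered}
$$
with the other moduli fixed. Set $\Gamma=Q\mathcal A^\dagger-\sum_e[s_e,\lambda_e]$. Direct substitution gives
$$\sigma\Gamma=-Q\mathcal D,\qquad \sigma\mathcal C_e=\sum_\alpha[B_\alpha^\dagger,M_{\alpha e}]+J^\dagger\mu_e-\bar\mu_eI^\dagger .$$
Expanding $QV$, we can then write the whole action as
$$
\begin{aligned}
S={}&\mathcal V+h(\bar\mu,\mu)+h(M_1,M_2)+(1+\sigma)\operatorname{tr}\Big(\Gamma c-\sum_e\lambda_e\mathcal C_e\Big)\\
&+\sum_e\operatorname{tr}\Big[(\psi_J\Phi_e^\dagger-s_e^\dagger\psi_J)\mu_e+(\psi_Is_e^\dagger-\Phi_e^\dagger\psi_I)\bar\mu_e+\sum_\alpha[\psi_\alpha,s_e^\dagger]M_{\alpha e}+(Qr_e^\dagger)\lambda_e\Big].
\end{aligned}\tag{4.4}
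$$

At $\zeta=0$ this is $\sigma$-invariant. The potential is invariant because $\sigma$ sends $\mathcal A\to-\mathcal A^\dagger$ and $\mathcal D_A\to-\mathcal D_A$, and exchanges $\mathcal N$ with $\mathcal N'$. The trace acted on by $1+\sigma$ is fixed by $\sigma^2$. The last term is a symmetric bilinear form, the conjugate Hessian, evaluated on the anticommuting pair $(\psi_e,\lambda_e)$, so it is invariant. The remaining terms contain only fixed moduli. Thus $\sigma Q\sigma^{-1}$ is a second supersymmetry.

For a toric quiver, the three rules of [4] can be read off from (4.4), up to normalizations and $s\to-s$. Their bosonic couplings are the charged part of $\mathcal N+\mathcal N'$. Their anti-holomorphic couplings are the first two terms of the second line. Their holomorphic couplings are $h(\bar\mu,\mu)$.

### 4.3 Uniqueness

Let $\Phi$ be D-flat and $\zeta=0$. Let $\tilde H$ be any single-trace polynomial in $B,I,J,s,\eta$ that is bilinear in $\eta$ and has the same form for all $k$. Its coefficients may depend arbitrarily on $\Phi$ and $\Phi^\dagger$. We claim:

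> If $QV+\tilde H$ is invariant under $Q$ and $\sigma$, then $\Phi$ is F-flat and $\tilde H=H$.

The difference $\Delta=\tilde H-H$ satisfies $\Delta=\sigma\Delta$. Since $\sigma\Delta$ contains none of $B,I,J,c,\lambda$, neither does $\Delta$. Therefore
$$\Delta=\sum_{e,f,w}\operatorname{tr}\bar\mu_e\,T_{efw}\,\mu_f\,w(s)+\Delta_M ,$$
where the $T_{efw}$ are matrices on $\mathsf N$ and $\Delta_M$ is bilinear in $M$. We need $Q\Delta=-QH$. For large $k$ distinct words are linearly independent, so we may compare words.

Take $w$ of maximal length with $T_{efw}\neq0$. Then $Q\Delta$ contains $\operatorname{tr}\bar\mu_eT_{efw}Js_fw(s)$. No other term of $Q\Delta$ contains this word, and (4.1) contains no $s$. Hence all $T_{efw}$ vanish. Equation (4.1) then forces $\partial_eW(\Phi)=0$.

Next write $\delta\Delta_M=\sum\operatorname{tr}\delta M_{\alpha e}\,Y_{\alpha e}$, where $Y_{\alpha e}$ is a combination of words $w_1(s)Mw_2(s)$. The coefficient of $B_\alpha$ in $Q\Delta_M=0$ gives $\sum_e[Y_{\alpha e},s_e]=0$. A term with $w_2$ of maximal length produces the word $w_1Mw_2s_e$, which nothing can cancel. So $Y_{\alpha e}=0$ and $\Delta=0$, as claimed.

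## 5. The moduli space integral

From now on $\zeta>0$. We also take $\xi\cdot k=0$ when discussing the physical action. The trace of $\mathcal D_s=\xi$ shows that this is necessary for zero-action configurations to exist at $\zeta=0$.

### 5.1 The BPS locus

Call $(B,I,J)$ *stable* if the words $w(B)I$ span $\mathsf K$. We use two standard facts [13]. Solutions of $\mathcal A=0$, $\mathcal D_A=\zeta$ are stable. Conversely, every stable solution of $\mathcal A=0$ is complex gauge equivalent to such a solution. For $U(n)$ and charge $\kappa$ the solutions form a connected manifold $\mathfrak M(n,\kappa)$, and $\mathfrak M(n,1)=\mathbb C^2\times T^*\mathbb P^{n-1}$.

Let $\Phi$ satisfy (3.1). Decompose $\mathsf N=\bigoplus_jL_j\otimes\mathbb C^{n_j}$ into inequivalent irreducible representations of $(\Phi,\Phi^\dagger)$. The unbroken gauge group is $\prod_jU(n_j)$.

By (4.3), at a zero of $\mathcal V$ the matrices $B,I,J$ are stable and intertwine $(\Phi,\Phi^\dagger)$ with $(s,s^\dagger)$. Hence $\mathsf K=\bigoplus_j L_j\otimes\mathbb C^{\kappa_j}$. By Schur's lemma the BPS locus modulo gauge transformations is
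$$\bigsqcup_{\sum_j\kappa_j\dim L_j=k}\ \prod_j\mathfrak M(n_j,\kappa_j), \tag{5.1}$$
where $\dim L_j$ is the dimension vector. Modulo translations, a component is compact exactly when a single $\kappa_j$ equals 1, the others vanish, and $n_j=1$. Otherwise the instantons can separate or grow.

Every stable solution of $E_\eta=0$ is complex gauge equivalent to a point of (5.1). Indeed, stability makes $\mathsf K$ a quotient of a sum of copies of $\mathsf N$. Let $\Pi$ be the orthogonal projector on the kernel. Tracing the D-term equation against $\Pi$ gives $\sum_e\|\Pi\Phi_e(1-\Pi)\|^2=\operatorname{tr}\Pi\xi=0$. So $\mathsf K$ is a sum of the $L_j$, and carries a metric with $\mathcal D_s=\xi$. Then (4.2) gives $\mathcal N'=0$, and we have stable ADHM data for $\prod_jU(n_j)$.

### 5.2 Holomorphic form of the integral

Let $X$ be the space of all $(B,I,J,s)$ with $(B,I,J)$ stable, divided by $G_{\mathbb C}=\prod_aGL(k_a)$ and by translations of $B$. It is a complex manifold. The $E_\eta$ form a holomorphic section $E$ of a vector bundle on $X$. The $\psi$'s are the $(0,1)$-forms, and $Q=\bar\partial+\iota_E$.

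The flat measure is $G_{\mathbb C}$-invariant. The weights of $dI$ and $dJ$ cancel, those of $ds_e\,d\lambda_e$ cancel those of $dM_{1e}\,dM_{2e}$, and the weight of $d\mu\,d\bar\mu$ is the anomaly. We divide by the Haar measure and by the center-of-mass measure $d^4x\,d^2\theta$. We normalize so that a pair with $Q\eta=y$ gives $\int e^{-Q(\bar y\eta)}=1$. Overall signs depending only on the quiver, $N$ and $k$ are written $\pm$.

For any F-flat $\Phi$, and any closed insertion $\mathcal O$ of compact support, define
$$\langle\mathcal O\rangle=\int_X\mathcal O\,e^{-H}. \tag{5.2}$$
The following three properties are familiar from the theory of residues [14]. We include the short proofs.

**(i) Exact terms drop out.** By Stokes' theorem, a $Q$-exact integrand with compactly supported primitive integrates to zero. So (5.2) depends only on the class of $\mathcal O$, and is unchanged by $H\to H+Q\Xi$.

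**(ii) The integral is local.** Build $V_0$ from any Hermitian metric on the bundle. Away from $E=0$, the function $\Theta=V_0/QV_0$ satisfies $Q\Theta=1$. Hence a closed $\mathcal O$ that vanishes near $E=0$ equals $Q(\Theta\mathcal O)$.

Let $\rho$ be a cutoff equal to 1 near the zeros of $E$ in the support of $\mathcal O$, and put $U=\rho+(Q\rho)\Theta$. Then $U\mathcal O$ is closed and $\langle U\mathcal O\rangle=\langle\mathcal O\rangle$. If $\rho$ isolates a compact component of $E=0$, then $U$ itself is an allowed insertion. We define the contribution of the component as $Z=\langle U\rangle$. Any closed insertion that equals 1 near the component, and vanishes near the other zeros, gives the same value.

**(iii) Massive pairs can be removed.** Suppose some fermions $\eta''$ have $Q\eta''=y$, where the $y$'s are part of a holomorphic coordinate system. Then one may set $y=Q\bar y=\eta''=0$ in the integrand and drop these variables from the measure. To see this, use (i) to insert
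$$e^{-TQ(\bar y\eta'')}=e^{-T|y|^2}\prod\big(1-T\,Q\bar y\;\eta''\big)$$
and let $T\to\infty$. Only the term with the most fermions survives, and it becomes a delta function. A pair with $Q\eta''=my$ gives a factor $1/m$.

### 5.3 Relation to the physical integral

At weak coupling the integrand is $e^{-tS}$ with $t$ large. Only one power of $H$ saturates the fermions, so up to normalization we may use $e^{-tQV-H}$. Integrate this near a compact component, with a cutoff.

We may take the cutoff to be $\rho'(\mathcal D)\,U$, with $\rho'=1$ near the origin. This differs from an ordinary cutoff only where $\mathcal V>0$, which costs an exponentially small error. The integral over $\chi$ and $D$ then yields
$$\rho'(\mathcal D)\,\delta_t(\mathcal D)\prod_AQ\mathcal D^A,$$
where $\delta_t$ is a normalized Gaussian of width $t^{-1/2}$. This factor is closed, so $e^{-tQV_0}$ can be dropped by (i).

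Now integrate along the $G_{\mathbb C}$-orbits. The holomorphic volume form allows us to replace $\bar\partial\mathcal D^A$ by $d\mathcal D^A$. The moment map of a free action is a submersion on each orbit, and its zero set there is one orbit of $G=\prod_aU(k_a)$. Nearby level sets are homologous to it. The orbit integral is therefore a constant times $\mathrm{Vol}(G)\int\rho'\delta_t$, and $\int\rho'\delta_t\to1$.

Thus the semiclassical contribution to the superpotential is $Z\prod_aq_a^{k_a}$. The same argument applies to insertions supported near a compact part of the BPS locus. Note that $\Phi^\dagger$, $\xi$ and $\zeta$ do not appear in (5.2).

## 6. Higgsing at arbitrary instanton number

The higgsing chains of [4] are built from three moves. For each move we map insertions $\mathcal O$ of the parent theory to insertions $\mathcal O'$ of the daughter, so that the integrals agree up to an explicit factor. The map preserves the property of being 1 near a component, up to sign, so it also identifies the contributions $Z$. The background is F-flat throughout.

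### 6.1 A VEV for a bifundamental

Let $e$ go from $a$ to $b\neq a$, with $N_a=N_b$, $k_a=k_b$ and $\Phi_e=m\mathbb 1$. The daughter quiver has $a$ and $b$ identified, and superpotential $W'=W|_{\Phi_e=m}$.

On $E=0$ we have $s_e\,w(B_b)I_b=m\,w(B_a)I_a$. By stability $s_e$ is onto, hence invertible. So the VEV that [4] assign to $s_e$ is forced. By (ii) we may work where $s_e$ is invertible, and use $GL(k_a)$ to fix $s_e=m\mathbb 1$. The Jacobian is $m^{k_a^2}$. Now
$$QM_{\alpha e}=m(B_{\alpha b}-B_{\alpha a}),\qquad Q\mu_e=m(J_b-J_a),\qquad Q\bar\mu_e=m(I_b-I_a).$$
Removing these pairs by (iii) gives $m^{-2k_a^2-2k_aN_a}$ and identifies the ADHM data of the two nodes.

Trade $c_a$ and $\lambda_e$ for
$$\gamma=c_a-c_b,\qquad \hat\lambda=\Big(\sum_f[s_f,\lambda_f]\Big)_{aa}=m\lambda_e+\dots$$
The Jacobian is $m^{k_a^2}$. Both new fermions are closed: $\gamma$ because now $\mathcal A_a=\mathcal A_b$, and $\hat\lambda$ by gauge invariance of $W$. Since $\mathcal C_e=0$, formula (3.6) becomes
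$$H=H'-\operatorname{tr}\hat\lambda\gamma,$$
with $H'$ the coupling (3.6) of the daughter. Put $\mathcal O'=\int d\hat\lambda\,d\gamma\;\mathcal O\,e^{\operatorname{tr}\hat\lambda\gamma}$. Collecting the factors,
$$\langle\mathcal O\rangle=\pm\,m^{-2k_aN_a}\,\langle\mathcal O'\rangle'. \tag{6.1}$$

### 6.2 A field redefinition

Let $\Phi_e=f_e(\tilde\Phi)$ shift one field by a polynomial in the others, and let $\tilde W=W\circ f$. Change the moduli by
$$s_e=f_e(\tilde s),\qquad M_{\alpha e}=f_e'[\tilde M_\alpha],\qquad \mu_e=f_e'[\tilde\mu],\qquad \bar\mu_e=f_e'[\tilde{\bar\mu}].$$
Define $\tilde\lambda$ by requiring $\sum_e\operatorname{tr}\tilde\lambda_ev_e=\sum_e\operatorname{tr}\lambda_ef_e'[v]$ for all $v$. By (3.3) and the chain rule this preserves the form of (3.2). The change is triangular, so its Jacobian is 1.

For a path $w$, let $w''[u,v]$ be the sum of all insertions of $u$ and $v$ with $u$ to the left of $v$. Set
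$$g_e=f_e''[\tilde{\bar\mu},\tilde\mu]+f_e''[\tilde M_1,\tilde M_2]-f_e''[\tilde M_2,\tilde M_1].$$
Telescoping in each of the two insertions gives
$$
\begin{aligned}
Qw''[\bar\mu,\mu]&=w'[I\mu+\bar\mu J]-I\,w'[\mu]-w'[\bar\mu]\,J,\\
Qw''[M_1,M_2]&=w'[B_1M_2+M_1B_2]-B_1w'[M_2]-w'[M_1]B_2,
\end{aligned}
$$
and likewise with $1\leftrightarrow2$. Hence $Qg_e=f_e'[\tilde{\mathcal C}]-\mathcal C_e$. Also $f_e'\big[[\tilde s,c]\big]=[s_e,c]$, by (3.3).

In the Hessian terms of $\tilde W$, insertions into two different factors $f_e$ reproduce the Hessian terms of $W$. Insertions into the same factor give $\sum_e\operatorname{tr}r_eg_e$, plus terms containing $\partial_eW(\Phi)$, which vanish. Therefore
$$\tilde H=H+\sum_e\operatorname{tr}(r_eg_e-\lambda_eQg_e)=H+Q\sum_e\operatorname{tr}\lambda_eg_e . \tag{6.2}$$
By (i) the two integrals are equal.

### 6.3 A massive pair

Let $W=W_0+m\operatorname{tr}\Phi_u\Phi_v$, where $u$ and $v$ join $a$ and $b$ in opposite directions and do not occur in $W_0$. F-flatness gives $\Phi_u=\Phi_v=0$.

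Since $Q\lambda_u=ms_v$ and $Q\lambda_v=ms_u$, property (iii) removes these modes with a factor $m^{-2k_ak_b}$. The other fermions attached to $u$ and $v$ are then closed. They enter $H$ only through
$$m\operatorname{tr}\big(\bar\mu_u\mu_v+\bar\mu_v\mu_u+M_{1u}M_{2v}+M_{1v}M_{2u}\big).$$
Integrating them out against $\mathcal O$, and extracting the determinant $m^{k_aN_b+k_bN_a+2k_ak_b}$, defines $\mathcal O'$ and gives
$$\langle\mathcal O\rangle=\pm\,m^{k_aN_b+k_bN_a}\,\langle\mathcal O'\rangle'. \tag{6.3}$$

The superpotentials met in [4] have the form $W_0+\operatorname{tr}(m\Phi_u\Phi_v-\Phi_uF_1-F_2\Phi_v)$, with $F_1,F_2$ independent of the pair. Two shifts as in section 6.2 reduce them to the case just treated, with $W_0$ replaced by $W_0-\frac1m\operatorname{tr}F_2F_1$.

This proves the higgsing procedure. The factors in (6.1) and (6.3) are the matching relations $q'=q_aq_b/m^{2N_a}$ and $q_a'=m^{N_b}q_a$. The parent theory induces a non-canonical metric in $V_0$, but (5.2) does not involve that metric. The non-holomorphic couplings of order $1/|m|^2$ therefore have no effect, even at finite $m$, and no assumption about the renormalization group flow is needed.

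## 7. Recovering the superpotential

### 7.1 Compact components

For two F-flat representations $R,P$, let $C^0(R,P)$ be the space of block-diagonal maps $R\to P$. Let $C^1(R,P)$ be the space of collections $v_e:R\to P$. Equation (3.3) defines $d:C^0\to C^1$, and shows that $h$ vanishes when either argument is in the image of $d$.

Suppose that $\mathsf N=L\oplus L'$ as a representation, with inclusion $\iota:L\to\mathsf N$ and projection $p:\mathsf N\to L$. Suppose also that $\iota$ and $p$ span the kernels of $d$ on $C^0(L,\mathsf N)$ and $C^0(\mathsf N,L)$. By (4.2) and Schur's lemma, this holds for every compact component of (5.1), with $L=L_j$. Choose bases
$$
\begin{aligned}
(\iota,f_i)&\ \text{ of } C^0(L,\mathsf N), & (df_i,v_j)&\ \text{ of } C^1(L,\mathsf N),\\
(p,\tilde f_i)&\ \text{ of } C^0(\mathsf N,L), & (d\tilde f_i,u_j)&\ \text{ of } C^1(\mathsf N,L).
\end{aligned}\tag{7.1}
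$$
Anomaly cancellation makes the $u_j$ and $v_j$ equal in number. Write $[\,\cdot\,]$ for the determinant of a basis relative to the matrix units. We claim that, for $k=\dim L$, the point $\mathsf K=L$, $I=p$, $B=J=0$ is an isolated zero of $E$, with contribution
$$\boxed{\;Z=\pm\tau,\qquad \tau=\frac{[\iota,f]\,[p,\tilde f]}{[df,v]\,[d\tilde f,u]}\;\det h(u_i,v_j).\;}\tag{7.2}$$

To derive this, split the charged modes according to $\mathsf N=L\oplus L'$, and fix the gauge by $I=(\mathbb 1,I')$. Then
$$Q\bar\mu_{L,e}=s_e-\Phi_e|_L,\qquad Qc=J_L+I'J'+[B_1,B_2].$$
By (iii) these pairs eliminate $s$ and $J_L$ with unit Jacobian, and set $\bar\mu_L=c=0$.

Now $Q\lambda_e=0$ and $Q\mathcal C_e=0$. Moreover $\mathcal C_e=\mu_{L,e}+\dots$, so we may use $\mathcal C_e$ as a variable in place of $\mu_{L,e}$. Since $\Phi$ is block diagonal,
$$H=-\sum_e\operatorname{tr}\lambda_e\mathcal C_e+h(M_1,M_2)+h(\bar\mu',\mu').$$
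The integral over $\lambda$ and $\mathcal C$ gives $\pm1$.

The remaining variables assemble into
$$
\begin{aligned}
y&=(B_2,J')\in C^0(L,\mathsf N), & v&=(M_2,\mu')\in C^1(L,\mathsf N),\\
\tilde y&=(B_1,I')\in C^0(\mathsf N,L), & u&=(M_1,\bar\mu')\in C^1(\mathsf N,L),
\end{aligned}
$$
with $Qv=dy$, $Qu=d\tilde y$ and $H=h(u,v)$. The problem has become exactly linear. The kernels of $d$ are the translations, so the zero is isolated.

Passing to the bases (7.1) produces the numerator of (7.2) from the bosons and the denominator from the fermions. The components along $f_i,df_i$ and $\tilde f_i,d\tilde f_i$ cancel in pairs by (iii). The remaining fermions give $\det h(u_i,v_j)$. This proves (7.2).

The quantity $\tau$ is the determinant of the complex
$$C^0(L,\mathsf N)\xrightarrow{\ d\ }C^1(L,\mathsf N)\xrightarrow{\ h\ }C^1(\mathsf N,L)^*\xrightarrow{\ d^*\ }C^0(\mathsf N,L)^* .$$
It is a finite-dimensional counterpart of the torsion that appears for wrapped branes [15]. In orthonormal bases it is a ratio of chiral to vector multiplet masses, as one expects from threshold corrections, times $\sum_ak_a$. It vanishes exactly when $h$ has a zero mode outside the image of $d$.

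### 7.2 Non-rigid instantons on a $U(1)$ node

Take one instanton at a node $a$ with $N_a=1$, carrying any number of adjoint fields $\Phi_\ell$. Here we can also leave the F-flat locus. Let $W_a$ be the part of $W$ made of the $\Phi_\ell$ alone. Let $\mathcal M(\Phi)$ be the matrix of $h(\bar\mu,\mu)$ on the arrows that are not loops, evaluated at $s_\ell=\Phi_\ell$. Then
$$\Delta W=\pm\,q_a\,\det\Big(\frac{\partial^2W_a}{\partial\Phi_\ell\,\partial\Phi_{\ell'}}\Big)\,\det\mathcal M(\Phi)\qquad\text{modulo } \partial W(\Phi). \tag{7.3}$$

In the gauge $I=1$ the coordinates on $X$ are $J$ and the $s_\ell$, with $Qc=J$ and $Q\bar\mu_\ell=s_\ell-\Phi_\ell$. We may build $U$ from these pairs alone.

Since $H$ contains no $\psi$, only the top term of $U$ contributes, and it contains $c$ and all the $\bar\mu_\ell$. These can therefore be set to zero in $H$. The coefficients of the other fermions in $e^{-H}$ are holomorphic. Applying (iii) to each coefficient evaluates it at $J=0$, $s_\ell=\Phi_\ell$, with no use of F-flatness. What remains is
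$$H=-\sum_\ell\lambda_\ell\mu_\ell+\sum_{\ell,\ell'}\partial_\ell\partial_{\ell'}W_a\,M_{1\ell}M_{2\ell'}+h(\bar\mu,\mu).$$
The $\lambda_\ell$ remove the $\mu_\ell$, and the other fermions give the two determinants.

Another choice of $U$ differs by some $Q\Xi$. It changes the result by $\pm\int\Xi\,(QH)\,e^{-H}$, which is proportional to $\partial W(\Phi)$ by (4.1). This is the ambiguity expected from field redefinitions.

For $U(1)$ nodes, (7.3) establishes the determinant form conjectured in [5] for non-rigid instantons. It identifies the undetermined correlators there with products of the $\Phi_\ell$, and shows that there is an additional Hessian factor.

## 8. Some applications and further directions

**Any number of flavors.** Consider one instanton at a node without adjoints, with $N$ colors and $F$ flavors. Let the incoming and outgoing quark matrices have rank $N-1$ and vanish on the last color, which spans $L$. Choose invertible $(N-1)\times(N-1)$ blocks $A_{\rm in},A_{\rm out}$ of them. Let $\mathcal M_{\rm rest}$ be the block of $h$ on the remaining $F-N+1$ flavors. Taking unit vectors in (7.1) gives
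$$\Delta W=\pm\,q\,\frac{\det\mathcal M_{\rm rest}}{\det A_{\rm in}\,\det A_{\rm out}} .$$
For $F=N-1$ this is the Affleck–Dine–Seiberg superpotential [16]. For $N=1$ it is the stringy result of [2, 5, 6]. For $F\ge N$ it covers the case left open in [4], for any $W$. With the cubic meson coupling it reduces to the instanton term of the higgsed magnetic theory [17].

**An obstructed curve.** A single brane on Laufer's curve, which is not toric, has two adjoints and $W_a=X^2Y-Y^{2n+2}/(2n+2)$ [18]. The Hessian determinant is $-4X^2-(4n+2)Y^{2n+1}$. Using the F-term $X^2=Y^{2n+1}$, eq. (7.3) gives
$$\Delta W=\pm(4n+6)\,q\,X^2 .$$
This is nonzero modulo the F-terms, although neither adjoint has a tree-level mass.

**Arbitrarily many instantons.** Take the $U(N)$ theory with
$$W=\operatorname{tr}\Big(\Phi_1[\Phi_2,\Phi_3]+\frac m2\sum_r\Phi_r^2\Big).$$
Its vacua are $\Phi_r=imT_r$, where the $T_r$ generate a representation of $su(2)$ with irreducible blocks of sizes $n_1,n_2,\dots$. Let $L$ be a block whose size $n_i$ occurs only once, so that $k=n_i$.

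On a spin $j$ multiplet in $C^0(L,\mathsf N)$ we have $d=imT_r$. With respect to the trace pairing, the Gram matrix of $d$ is $m^2j(j+1)$. The Hessian is $m(1+T\cdot S)$, where $S$ is the spin-one generator acting on the index $r$. Its eigenvalues on total spin $j+1$, $j$, $j-1$ are $m(j+1)$, $0$, $-mj$. Each multiplet with $j>0$ thus contributes to (7.2)
$$\frac{[m(j+1)]^{2j+3}\,[-mj]^{2j-1}}{[m^2j(j+1)]^{2j+1}}=(-1)^{2j+1}\Big(\frac{j+1}{j}\Big)^2 .$$
The signs multiply to $(-1)^{n_iN-1}$. The unique singlet contributes $m^3$ from the Hessian and $\operatorname{tr}p\iota=n_i$ from the numerator.

The nonzero spins run from $1$ to $n_i-1$ for the block itself. For another block they run from $|n_i-n_l|/2$ to $(n_i+n_l)/2-1$. The products telescope, and the component contributes
$$\Delta W=\pm\,m^3\,q^{\,n_i}\,n_i^3\prod_{l\neq i}\Big(\frac{n_i+n_l}{n_i-n_l}\Big)^2 . \tag{8.1}$$

In the Higgs vacuum there is a single block. Then (5.1) is empty for $0<k<N$, as observed in [19], and (8.1) is the whole $N$-instanton term, $\pm N^3m^3q^N$.

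This gives an independent test of the action and of its measure. The exact superpotential in this vacuum is known by other methods [20]. For a unit Yukawa coupling and a mass matrix whose determinant has modulus 2, it reads
$$-\frac{N^3}{12}E_2(q^N)=\text{const}+2N^3q^N+\dots$$
up to a vacuum-independent term. A unimodular change of the three adjoints identifies $m^3$ with the mass determinant. So (8.1) reproduces the coefficient $2N^3$, up to a phase, for every $N$. Formula (8.1) extends it to the vacua with unbroken photons.

The main remaining problem is the total integral over the non-compact components of (5.1). Sections 4 to 6 determine the action and the measure there, but the integral also requires control of the regions where the instantons separate or grow. Such control would allow the proposal of [8] to be tested beyond leading order for an arbitrary quiver. It would also be natural to extend the analysis to orientifolds, where we expect a Pfaffian in place of (7.2).
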